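# Unconditional backward stability for Kaczmarz methods at the accelerated rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Dereziński, Epperly, Needell and Xue asked whether randomized Kaczmarz can match the accuracy of a direct solver. They proved forward stability, after iterative refinement, for square systems whose condition number is below about $u^{-1/2}$, where $u$ is the unit roundoff.

We construct a Kaczmarz method that is **backward stable for least-squares problems of every shape, rank and condition number**. It uses one working precision and linear extra memory, needs no spectral information, and certifies its output. Its cost matches that of accelerated Kaczmarz in exact arithmetic, apart from an additive logarithmic term.

The same construction gives a backward stable block Kaczmarz method. It also gives a deterministic solver that reaches backward error $O(\delta)$ from matrix–vector products of relative accuracy $\delta$. Finally, we prove that plain Kaczmarz is unstable in IEEE arithmetic, whereas accelerated Kaczmarz is forward stable in the regime those authors analyzed.

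## 1. Introduction

### 1.1 Setting

Let $A\in\mathbb R^{m\times n}$ and $b\in\mathbb R^m$ be nonzero. Norms are Euclidean or spectral unless marked otherwise. Put
$$\sigma=\sigma_{\min(m,n)}(A),\qquad \tilde\kappa=\|A\|_F/\sigma\in[1,\infty].$$
All implied constants are absolute and hide no dimension factors. We write $X\lesssim Y$ for $X=O(Y)$, and $X\ll Y$ for $X\le cY$ with a sufficiently small absolute constant $c$.

We use the standard floating-point model, without overflow or underflow. Every operation has relative error at most $u$, and scaling by a power of two is exact. The errors may be chosen adversarially, depending on everything that has happened so far. We assume $(m+n)u\ll1$, so computed Euclidean and Frobenius norms are accurate to 1%. We freely use the standard error bounds for sums and inner products [14, Chs. 3–4].

Call $x$ an **$(\varepsilon,a)$-solution** if it exactly minimizes $\|b+\Delta b-(A+\Delta A)x\|$ for some perturbations with
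$$\|\Delta A\|_F\le\varepsilon a,\qquad \|\Delta b\|\le\varepsilon\|b\|.$$
The classical backward stability theorem for Householder QR has this form, with $a=\|A\|_F$ and $\varepsilon=O(mnu)$ [14, Thm. 20.3].

### 1.2 Previous results

In exact arithmetic, randomized Kaczmarz halves the error of a consistent system in $O(\tilde\kappa^2)$ steps [2]. Accelerated variants need $O(m+\sqrt m\,\tilde\kappa)$ steps [3], and block variants also remove the effect of large outlying singular values [4].

The best floating-point result for Kaczmarz is [1]. For invertible $A$ with $\mathrm{poly}(n)\tilde\kappa^2u\le1$, it bounds the expected relative forward error by $\mathrm{poly}(n)\tilde\kappa^2u$. With refinement the bound becomes $\mathrm{poly}(n)\tilde\kappa u$. That paper demonstrates instability experimentally, proves no backward stability result, and leaves block methods open.

Backward stability is known for other iterative methods, with restrictions.

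- Fixed-precision refinement of a solver with relative error $q$ is backward stable when $q\|A\|\|A^{-1}\|=O(1)$ [5].
- The solvers in [6, 7, 8] use a preconditioner that reduces the condition number to $O(1)$.
- GMRES is backward stable, but it stores its whole basis and may need $n$ steps [9].
- Descent methods for positive definite systems have been analyzed at the unaccelerated rate [10].

In exact arithmetic, $O(\log(n)/\varepsilon)$ matrix–vector products give backward error $\varepsilon$ for any square system [11], and randomization is necessary for this [12]. Finite-precision analysis is left open in [11, 13].

### 1.3 New results

A *row operation* takes an inner product with a row of $A$, or adds a multiple of a row to a vector.

**Theorem 1 (Kaczmarz).** Let every row and column of $A$ have at most $p$ nonzeros, and put $\delta=(2p+\log_2(1/u))u$. Suppose that $m^{3/2}\delta\ll1$ and $\delta\ll\varepsilon\le\frac12$. There is an algorithm, given only $A,b,\varepsilon$, whose output is always an $(\varepsilon,\|A\|_F)$-solution. Its expected number of row operations is
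$$O\Big(\big(m\log(2m)+\sqrt m\,\min\{\tilde\kappa,1/\varepsilon\}\big)\log(1/\varepsilon)\Big).$$
It uses $O(m+n)$ extra memory, and $O(m+n)$ further arithmetic operations per $m$ row operations.

| | Accelerated Kaczmarz with refinement [1] | Theorem 1 |
|---|---|---|
| Problem | square and invertible | any shape, rank and right-hand side |
| Guarantee | forward error, in expectation | backward error, with certainty |
| Conditioning assumed | $\mathrm{poly}(n)\tilde\kappa^2u\le1$ | none |
| Spectral input | $\sigma$ | none |

For the next result, $A$ may be a black box. We assume only that numbers $a\ge\|A\|$ and $\delta\ge u\log_2(1/u)$ satisfy
$$\text{computed products } Av \text{ and } A^Tv \text{ have error at most } \delta a\|v\|. \tag{P}$$
For a stored matrix, (P) holds with any $a\ge\|A\|_F$ and the $\delta$ of Theorem 1.

**Theorem 2 (inexact products).** Assume (P) with $a$ known, and let $\delta\ll\varepsilon\le\frac12$. A deterministic algorithm computes an $(\varepsilon,a)$-solution using $O(m+n)$ memory and
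$$O\big(\min\{a/\sigma,1/\varepsilon\}\log(1/\varepsilon)\big)$$
products.

This accuracy is optimal up to a constant. Indeed, for $a=b=1$, the scalars $A=\frac12$ and $A=\frac12+\delta$ can return identical products. To my knowledge, these are the first unpreconditioned, linear-memory solvers proved backward stable at the accelerated rate without a conditioning assumption.

**Theorem 3 (block Kaczmarz).** Let $\delta$ be as in Theorem 1. Let $a\ge\|A\|_F$, $\lambda$ and $\varepsilon\le\frac12$ be powers of two with $\varepsilon a\le\lambda\le a$. Put $B=[A\ \ \lambda I]$, and let $P_S$ be the orthogonal projector onto the span of the rows of $B$ indexed by $S$. Suppose we can sample blocks $S$ with $\mathbb E P_S\succeq\mu B^+B$, and that $(m+n)^3\delta/\mu\ll\varepsilon$. Then an $(\varepsilon,a)$-solution can be computed, with certainty, in an expected
$$O\Big(\Big(1+\frac{\lambda}{\max\{\sigma,\varepsilon a\}}\Big)\log^3(1/\varepsilon)\Big)$$
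rounds. Each round consists of $O(1/\mu)$ block projections and $O(1)$ products.

**Theorem 4 (square systems).** In any of Theorems 1–3, suppose also that $m=n$ and $\sqrt n\,\delta\ll\varepsilon$. A randomized variant always returns $x$ with
$$(A+\Delta A)x=b,\qquad\|\Delta A\|_F\le\varepsilon a,$$
even if $A$ is singular. Here $a=\|A\|_F$ in the case of Theorem 1. The bound on the expected cost grows by at most a factor $O(\log^2(2n))$.

Section 8 treats the unmodified methods of [1]. All results are theoretical: the constants are large and unoptimized, and no experiments are reported.

### 1.4 Approach

We solve a regularized version of Björck's scaled augmented system [18]. The proof has three ingredients.

1. **Acceleration by averaging.** We use an inexact extragradient step [15], a Popov-type potential [16], and restarted averaging [17]. Rounding errors then accumulate only linearly in the condition number.
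2. **Refinement that never recomputes the residual.** With updated residuals, the rounding errors are proportional to the corrections, which decay geometrically. This uses Greenbaum's residual-gap viewpoint [19] and avoids the accuracy requirement of [5].
3. **Suppression of small blocks.** Least-squares stability needs separate residual bounds for the two blocks of the augmented system. We obtain them by holding a block at zero until its correction is significant.

## 2. A general theorem

For $z=(x,s)\in\mathbb R^n\times\mathbb R^m$, define the skew-symmetric operator
$$Kz=(-A^Ts,\ Ax).$$
A **$\lambda$-smoother** is any routine $\mathcal S$ that maps each floating-point vector $h$ to a floating-point vector $d$ with
$$\|h-(I+K/\lambda)d\|\le\|h\|/8.$$
It may be nonlinear or random.

**Theorem 5.** Assume (P). Let $a,\lambda,\varepsilon$ be powers of two with $\delta\ll\varepsilon\le\frac12$ and $\varepsilon a\le\lambda\le8a$. Given a $\lambda$-smoother, the algorithm of Section 5 returns an $(\varepsilon,a)$-solution after
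$$O\Big(\Big(\log(2+a/\lambda)+\frac{\lambda}{\max\{\sigma,\varepsilon a\}}\Big)\log(1/\varepsilon)\Big)$$
calls to it. Each call is accompanied by $O(1)$ products and vector operations. The algorithm stores $O(1)$ vectors.

### Normalization

Divide $A$, $b$ and $a$ by $\lambda$. From now on $\lambda=1$ and $\frac18\le a\le1/\varepsilon$. Put
$$\eta=\varepsilon/32,\qquad \omega=\eta a\le\tfrac1{32},\qquad L=\log_2(16a).$$
We work with operators
$$Mz=(\beta x-A^Ts,\ Ax+\alpha s),$$
where $\alpha,\beta,\tau$ are powers of two with $\alpha,\beta\le\tau$ and $\omega\le\tau\le\frac1{16}$. Call $(M,\tau)$ **admissible** if $\|M^{-1}\|\le2/\tau$.

These operators satisfy
$$\langle Mz,z\rangle\ge0,\qquad \|(I+M)^{-1}\|\le1,\qquad\|M\|\le2a,\qquad \delta a/\tau\le32\delta/\varepsilon\ll1. \tag{1}$$
Since $\|(I+K)^{-1}\|\le1$ and $\|M-K\|\le\frac1{16}$, the smoother satisfies
$$\|\mathcal S(h)\|\le\tfrac98\|h\|,\qquad \|h-(I+M)\mathcal S(h)\|\le\tfrac15\|h\|. \tag{2}$$

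### Certificates

The following is a version of the LSQR stopping criteria [20]. Write $W=\|b\|+a\|x\|$. Call $(x,r)$ a **$\theta$-certificate** if
$$\|b-Ax-r\|\le\theta W,\qquad\|A^Tr\|\le\theta a\|r\|. \tag{3}$$

**Lemma 6.** If $(x,r)$ is a $\theta$-certificate, then $x$ is a $(2\theta,a)$-solution.

*Proof.* Let $P$ be the orthogonal projector onto the span of $r$. Put $f=(I-P)(b-Ax)$, so that $\|f\|\le\theta W$. Define
$$\Delta A=-PA+\frac aW\frac{fx^T}{\|x\|},\qquad\Delta b=-\frac{\|b\|}Wf,$$
omitting the second term of $\Delta A$ if $x=0$. By (3), $\|\Delta A\|_F\le2\theta a$ and $\|\Delta b\|\le\theta\|b\|$. The perturbed residual equals $Pb$, and $P(A+\Delta A)=0$. Hence the perturbed normal equations hold. ∎

To **test** a pair, evaluate (3) in floating point with $\theta=\varepsilon/3$. The two vectors on the left are computed with errors $O(\delta)(W+\|r\|)$ and $O(\delta)a\|r\|$. The first inequality, whether exact or computed, forces $\|r\|\le2W$. Since $\delta\ll\varepsilon$, we conclude:

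- Every $\varepsilon/6$-certificate passes the test.
- Every pair that passes is an $\varepsilon/2$-certificate.

## 3. Reducing the error by a constant factor

For a right-hand side $c$, write $G(w)=c-Mw$.

**Procedure Average$(c)$.**

1. Start with $w=0$, and repeat $w\leftarrow w+\mathcal S(G(w)-w)$ a total of $L$ times. Call the result $w_0$, and set $z_0=0$.
2. Put $T=2^{11}/\tau$. For $k=0,\dots,T-1$, compute
$$w_{k+1}=w_k+\mathcal S\big(z_k-w_k+G(w_k)\big),\qquad z_{k+1}=z_k+G(w_{k+1}).$$
3. Return $(w_1+\dots+w_T)/T$, accumulated as a running sum.

**Lemma 7.** If $(M,\tau)$ is admissible, the computed output $d$ satisfies
$$\|d-M^{-1}c\|\le\|M^{-1}c\|/200.$$

*Proof.* Put $z_*=M^{-1}c$ and $\nu=\|z_*\|$. Below, $w_k$ and $z_k$ denote the stored vectors, and expressions in them are exact. Evaluating $G(w)$ incurs error $O(\delta a)(\nu+\|w\|)$.

*The warm start.* Let $R=c-(I+M)w$. The identity $(I+M)^{-1}M=I-(I+M)^{-1}$ gives $\|w\|\le2\nu+\|R\|$. By (2), one computed repetition produces a residual of norm at most
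$$\tfrac15\|R\|+O(\delta a)(\nu+\|R\|)\le\tfrac14\|R\|+O(\delta a\nu).$$
Initially $\|R\|\le2a\nu$. After $L$ repetitions, therefore, $\|R\|\le\nu$ and $\|w_0\|\le3\nu$.

*The main loop.* Define
$$H_k=z_k-w_k+G(w_k),\qquad \Phi_k=\big(\|z_k-z_*\|^2+\tfrac12\|H_k\|^2\big)^{1/2}.$$
The warm start gives $\Phi_0\le\frac54\nu$. We prove by induction that $\Phi_k\le2\nu$ and $\|w_k\|\le8\nu$ for $k\le T$.

These bounds at step $k$ imply $\|z_k\|,\|H_k\|\le3\nu$. By (2), $\|w_{k+1}\|=O(\nu)$. So every rounding error in this step is $O(\delta a\nu)$, and the error of the addition that forms $w_{k+1}$ is $O(u\nu)$.

Write $w=w_{k+1}$, and define
$$z'=z_k+G(w),\qquad e=z'-w,\qquad H'=e+G(w)=2e-(z_k-w).$$
Since $e=H_k-(I+M)(w-w_k)$, inequality (2) gives
$$\|e\|\le\tfrac15\|H_k\|+O(\delta a\nu). \tag{4}$$
Expanding squares around $w$,
$$\|z'-z_*\|^2=\|z_k-z_*\|^2+\|e\|^2-\|z_k-w\|^2+2\langle G(w),w-z_*\rangle.$$
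The last term is nonpositive, because $G(w)=-M(w-z_*)$. Also $\frac12\|H'\|^2\le4\|e\|^2+\|z_k-w\|^2$. Adding gives
$$\|z'-z_*\|^2+\tfrac12\|H'\|^2\le\|z_k-z_*\|^2+5\|e\|^2. \tag{5}$$
By (4), the square root of the right side is at most $\Phi_k+O(\delta a\nu)$. Moreover, $H_{k+1}-H'=z_{k+1}-z'$ has norm $O(\delta a\nu)$. Thus
$$\Phi_{k+1}\le\Phi_k+O(\delta a\nu).$$
By (1), $T\delta a\ll1$, so summing these increments gives $\Phi_{k+1}\le2\nu$. Inequalities (4) and (5) also give $\|e\|\le\nu$ and $\|H'\|\le3\nu$. Hence $w=z_k+H'-2e$ has norm at most $8\nu$, which closes the induction.

*The average.* Let $\bar w$ be the exact average of $w_1,\dots,w_T$. Summing the updates of $z_k$ gives
$$z_T=TM(z_*-\bar w)+O(T\delta a\nu).$$
Since $\|z_T\|\le3\nu$, admissibility yields
$$\|z_*-\bar w\|\le\frac2\tau\cdot\frac{4\nu}T=\frac\nu{256}.$$
Computing the average adds an error $O(Tu\nu)$, and $Tu\ll1$. ∎

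## 4. From forward error to blockwise backward error

**Procedure Refine$(c,J)$.** Set $c_0=c$. Initially both blocks, $x$ and $s$, are *inactive*. For $j=0,\dots,J-1$:

1. Compute $d_j'=\text{Average}(c_j)$.
2. Permanently activate any block of $d_j'$ whose computed norm exceeds one eighth of the computed norm of $d'_j$.
3. Obtain $d_j=(x_j,s_j)$ from $d_j'$ by setting inactive blocks to zero.
4. Compute $Md_j$, and then $c_{j+1}=c_j-Md_j$.

Return the running sum $(x,s)=\sum_jd_j$.

**Lemma 8.** Let $(M,\tau)$ be admissible and $1\le J\le4\log_2(1/u)$. Write $c=(g,f)$ and $\nu=\|M^{-1}c\|$. The computed output satisfies $\|(x,s)\|\le2\nu$ and
$$\|f-Ax-\alpha s\|\le O(\delta)\big(\|f\|+a\|x\|+\alpha\|s\|\big)+2a6^{-J}\nu, \tag{6}$$
$$\|g+A^Ts-\beta x\|\le O(\delta)\big(\|g\|+a\|s\|+\beta\|x\|\big)+2a6^{-J}\nu. \tag{7}$$

What matters is that (6) contains no term $a\|s\|$, and (7) contains no term $a\|x\|$.

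*Proof.* Put $E_j=\|M^{-1}c_j\|$.

*Geometric decay.* Lemma 7 gives $0.995E_j\le\|d_j'\|\le1.005E_j$. The rounding error in step 4 is $O(\delta aE_j)$. By (1), its image under $M^{-1}$ has norm at most $E_j/200$.

If $d_j'\neq0$, its larger block is active, and an inactive block has norm at most $E_j/7$. Therefore
$$E_{j+1}\le E_j/6\ \text{ always},\qquad E_{j+1}\le E_j/100\ \text{ if both blocks are active}. \tag{8}$$
In particular, $\sum_{j\ge i}\|d_j\|\le1.3E_i$ and $\|c_J\|\le2a6^{-J}\nu$. The first of these gives $\|(x,s)\|\le2\nu$.

*No cancellation within a block.* We claim that
$$\sum_j\|x_j\|\le13\Big\|\sum_jx_j\Big\|,\qquad \sum_j\|s_j\|\le13\Big\|\sum_js_j\Big\|. \tag{9}$$
By symmetry, consider the $x$-block. If it never activates, the claim is trivial. Otherwise suppose it activates at step $i$. There are two cases.

- If the other block is active at step $i$, then $\|x_i\|\ge E_i/9$. By (8), the norms of all later corrections total at most $1.005E_i/99\le E_i/90$.
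- If the other block is inactive, then $\|x_i\|\ge(0.995-\frac17)E_i$. The norms of all later corrections total at most $1.005E_i/5$.

In both cases $\|\sum_jx_j\|\ge E_i/10$, while $\sum_j\|x_j\|\le1.3E_i$. This proves (9). Since $Ju\lesssim\delta$, the computed sums $x$ and $s$ each have relative error $O(\delta)$.

*The residual gap.* By (9),
$$X:=\sum_j\big(a\|x_j\|+\alpha\|s_j\|\big)\lesssim a\|x\|+\alpha\|s\|.$$
The second block $f_j$ of $c_j$ obeys
$$f_{j+1}=f_j-Ax_j-\alpha s_j+\xi_j,\qquad \|\xi_j\|\le u\|f_j\|+O(\delta)\big(a\|x_j\|+\alpha\|s_j\|\big).$$
It follows that $\|f_j\|\lesssim\|f\|+X$ for all $j$, and hence $\sum_j\|\xi_j\|\lesssim\delta(\|f\|+X)$. Telescoping gives
$$f-A\sum_jx_j-\alpha\sum_js_j=f_J-\sum_j\xi_j.$$
Replacing the exact sums by the computed ones adds $O(\delta X)$. This proves (6). The same argument applied to the first block proves (7). ∎

## 5. Proof of Theorem 5

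**Main algorithm.** Let $\tau_0$ be the larger of $\omega$ and the largest power of two not exceeding $1/(16L)$. Put $J=2\log_2(1/\eta)$. For $\tau=\tau_0,\tau_0/2,\dots,\omega$:

1. Set $(\alpha,\beta)=(\tau,\omega^2/\tau)$ if $m\ge n$, and $(\alpha,\beta)=(\omega^2/\tau,\tau)$ otherwise.
2. Compute $(x,s)=\text{Refine}((0,b),J)$, and set $r=\alpha s$.
3. Test $(x,0)$ and $(x,r)$. If either passes, return $x$.

By Lemma 6, any output is an $(\varepsilon,a)$-solution. We show that a test passes whenever $\tau\le\max\{\sigma,\omega\}$.

*Admissibility.* In singular vector coordinates, $M$ is a direct sum of $|m-n|$ scalars equal to $\tau$ and the blocks
$$\begin{pmatrix}\beta&-\sigma_i\\ \sigma_i&\alpha\end{pmatrix}.$$
Put $t=\max\{\sigma_i,\omega\}\ge\tau$. Such a block has determinant $\omega^2+\sigma_i^2\ge t^2$ and norm at most $\tau+\sigma_i\le2t$. Its smaller singular value is thus at least $t/2\ge\tau/2$.

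*The certificate.* We have $\nu\le2\|b\|/\omega$ and $6^{-J}\le\eta^5$. So the last term in (6) and (7) is at most $\eta^3\|b\|$. Since $\delta\ll\eta$, inequality (6) gives
$$\|b-Ax-r\|\le\eta(W+\|r\|).$$
This implies $\|r\|\le2W$, and hence $\|b-Ax-r\|\le3\eta W$.

Now multiply (7) by $\alpha$. Using $\alpha\beta=\eta^2a^2$ and $\alpha\le a$, we get
$$\|A^Tr\|\le\eta a\|r\|+2\eta^2aW.$$
If $\|r\|\ge\eta W$, then $(x,r)$ is a $3\eta$-certificate. Otherwise $(x,0)$ is a $4\eta$-certificate. Since $4\eta<\varepsilon/6$, one of the tests passes.

*Cost.* Each value of $\tau$, admissible or not, costs $J(L+2^{11}/\tau)$ smoother calls. If $\tau_0=\omega$, only one value is tried. Otherwise $L\le1/\tau$ for every value tried, so the costs are bounded by a geometric series. The last value tried is at least
$$\min\Big\{\frac1{32L},\ \frac{\max\{\sigma,\omega\}}2\Big\}.$$
The total is therefore $O\big(J(L+1/\max\{\sigma,\omega\})\big)$. Undoing the normalization proves the theorem. ∎

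## 6. Three smoothers

### Proof of Theorem 2

Round $a$ up and $\varepsilon/2$ down to powers of two. For $\lambda=8a$, the identity map is a smoother, because $\|K\|\le a$. Apply Theorem 5. ∎

### Turning a random attempt into a smoother

Return to the normalization $\lambda=1$. Suppose a randomized *attempt* produces $d$ with $\|h-(I+K)d\|\le\|h\|/16$ with probability at least $\frac12$, whatever happened earlier. Repeat it until the computed residual norm is at most one twelfth of the computed norm of $h$.

The residual is evaluated with error $O(\delta)(\|h\|+a\|d\|)$, where $\|d\|\le\|h\|+\|h-(I+K)d\|$ and $\delta a\ll1$. So every successful attempt is accepted, and every accepted vector has residual at most $\|h\|/8$. This gives a smoother that uses at most two attempts in expectation.

For the next two proofs, write $h=(h_1,h_2)$ and $B=[A\ \ I]$. With $d=(x,s)$, the equation $(I+K)d=h$ reads
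$$x-A^Ts=h_1,\qquad Bd=h_2. \tag{10}$$
The point $d_0=(h_1,0)$ satisfies the first equation, and adding multiples of rows of $B$ preserves it. The solution $d_*$ has norm at most $\|h\|$, so $\|d_0-d_*\|\le2\|h\|$. Applying Kaczmarz to such an extended matrix goes back to [21].

### Proof of Theorem 1

Choose a power of two $a\in[\|A\|_F,4\|A\|_F]$, and replace $\varepsilon$ by the power of two in $(\varepsilon/8,\varepsilon/4]$. Let $\lambda$ be the least power of two that is at least $\max\{a/\sqrt m,\varepsilon a\}$. After normalization, $a\le\sqrt m$ and $\|B\|_F^2\le2m$.

Let $B_i$ be the $i$th row of $B$, written as a column. Sample row $i$ with probability at least $\|B_i\|^2/(4m)$. Any factor-two approximation of squared-norm sampling qualifies.

An attempt draws $k$ uniformly from $\{0,\dots,N-1\}$, where $N=2^{15}m$. It then performs $k$ Kaczmarz steps from $d_0$:
$$d\leftarrow d+\frac{(h_2)_i-B_i^Td}{\|B_i\|^2}B_i.$$

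First consider exact arithmetic, and put $\rho=h_2-Bd$. A step decreases $\|d-d_*\|^2$ by $\rho_i^2/\|B_i\|^2$. The expected decrease is at least $\|\rho\|^2/(4m)$, and the total decrease is at most $4\|h\|^2$. At the random stopping index, therefore,
$$\mathbb E\|\rho\|^2\le16m\|h\|^2/N=2^{-11}\|h\|^2.$$
By Markov's inequality, the residual of (10) is at most $\|h\|/32$ with probability at least $\frac12$.

Now compare the computed and exact iterations with the same row indices. Since $\|B_i\|\ge1$, a computed step from $d$ differs from the exact step by $O(\delta)(\|d\|+\|h\|)$. Exact steps are nonexpansive, and the exact iterates have norm at most $3\|h\|$. As $N\delta\ll1$, induction bounds the distance between the two trajectories by $O(N\delta)\|h\|$.

Their residuals thus differ by $O(aN\delta)\|h\|=O(m^{3/2}\delta)\|h\|\le\|h\|/32$. So the attempt succeeds with probability at least $\frac12$.

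The resulting smoother costs $O(m)$ row operations in expectation, and a product with $A$ or $A^T$ costs $m$. Theorem 5 gives the stated bound. ∎

### Proof of Theorem 3

After normalization, $\zeta:=(m+n)^3\delta a/\mu\ll1$. A block step for $Bz=c$ has three parts:

1. Form $\rho=c_S-B_Sz$.
2. Solve $\hat R^T\hat Rt=\rho$, where $\hat R$ is the computed Householder QR factor of $B_S^T$.
3. Add $B_S^Tt$ to $z$.

*One step.* Put $Y=\|B^+c\|$, and suppose $\|z\|\le3Y$. The backward error bounds for Householder QR and triangular solves [14, Thms. 19.4 and 8.5] give
$$(B_S^T+F_1)^T(B_S^T+F_2)\hat t=\hat\rho,\qquad\|F_1\|,\|F_2\|\lesssim(m+n)^3ua\le\mu\zeta,$$
where hats denote computed quantities. Let $B_S^T=QR$ be an exact thin factorization. Since $B_SB_S^T\succeq I$, we have $\|R^{-1}\|\le1$, and
$$(Q+F_1R^{-1})^T(Q+F_2R^{-1})R\hat t=R^{-T}\hat\rho.$$
The matrix multiplying $R\hat t$ is $I+O(\mu\zeta)$. Also $\|\hat\rho-\rho\|\lesssim\delta aY$, and the exact step $QR^{-T}\rho$ has norm at most $4Y$. Hence $B_S^T\hat t$ is within $O(\mu\zeta Y)$ of the exact step, and $\|\hat t\|\lesssim Y$.

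Forming and adding $B_S^T\hat t=(A_S^T\hat t,\hat t)$, with $\hat t$ placed in the coordinates $S$, incurs errors $O(\delta aY)$ in $x$ and $O(uY)$ in $s$. So the computed step has total error $O(\mu\zeta Y)$, and it changes $x-A^Ts$ by $O(\mu\zeta Y)$.

*One round.* Take $\lceil4/\mu\rceil$ steps from $z=0$, and then update $c\leftarrow c-Bz$. In exact arithmetic the error lies in the row space of $B$, so
$$\mathbb E\|z-B^+c\|^2\le(1-\mu)^{\lceil4/\mu\rceil}Y^2\le e^{-4}Y^2.$$
The exact iterates have norm at most $2Y$. By nonexpansiveness and induction, the computed ones stay within $O(\zeta Y)$ of them. This justifies the assumption $\|z\|\le3Y$, and the round ends with $\|x-A^Ts\|\lesssim\zeta Y$. Since $\|B^+\|\le1$, the new value of $Y$ has conditional expectation at most $(e^{-2}+O(\zeta))Y\le Y/4$.

*One attempt.* Start from the computed vector $c_0=h_2-Ah_1$, for which $Y_0\le3\|h\|$. Perform $L+5$ rounds, and return $d_0$ plus the sum of their outputs. Telescoping, and using $Lu\lesssim\delta$, the residual of (10) is at most
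$$\|c_{L+5}\|+O(\zeta)\Big(\|h\|+\sum_jY_j\Big).$$
Here $\mathbb EY_j\le3\cdot4^{-j}\|h\|$ and $\|c_j\|\le9aY_j$. The expected residual is therefore at most $\|h\|/32$, so the attempt succeeds with probability at least $\frac12$. Apply Theorem 5 and use $L\lesssim\log(1/\varepsilon)$. ∎

**Example.** Let $1\le k\le m$, suppose $\lambda^2\ge\frac1m\sum_{i>k}\sigma_i^2$, and put $\theta=m\lambda^2/k$. Determinantal sampling, with $\Pr(S)\propto\det(B_SB_S^T/\theta)$, satisfies $\mathbb EP_S=B^T(BB^T+\theta I)^{-1}B$ [22]. Thus $\mu=k/(m+k)$ is valid, and $\mathbb E|S|=\operatorname{tr}\mathbb EP_S\le3k$. With the smallest permitted $\lambda$, Theorem 3 accesses
$$O\Big(m+\frac{\sqrt m}{\sigma}\Big(\sum_{i>k}\sigma_i^2\Big)^{1/2}\Big)$$
rows in expectation, up to logarithms and excluding the cost of sampling. So the insensitivity to large singular values found in [4] is compatible with backward stability.

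## 7. Proof of Theorem 4

It suffices to find $x\ne0$ with $\|b-Ax\|\le\varepsilon a\|x\|$, since we may then take $\Delta A=(b-Ax)x^T/\|x\|^2$.

Keep the normalization and the smoother. Run the main algorithm with tolerance $\varepsilon'=\varepsilon/64$. If the accepted pair has $r=0$, then (3) gives $\|b\|\le2a\|x\|$ and $\|b-Ax\|\le2\varepsilon'a\|x\|$, so we are done.

Otherwise (3) shows that $\sigma\le\tau:=\varepsilon'a$. We then find an approximate null vector by inverse iteration. Take $M=K+\tau I$, for which $\|M^{-1}\|\le1/\tau$. Given $v$, compute
$$(x,s)=\text{Refine}\big((\tau v,0),\ \lceil\log_2(32\sqrt n/\varepsilon')\rceil\big).$$
By Lemma 8 and $\sqrt n\,\delta\ll\varepsilon$, the output has norm at most $2\|v\|$ and residual at most $\tau\|v\|/(8\sqrt n)$. Consequently
$$\|Ax\|\le3\tau\|v\|,\qquad \big\|x-\tau^2(\tau^2I+A^TA)^{-1}v\big\|\le\frac{\|v\|}{8\sqrt n}. \tag{11}$$

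Test whether $\|x\|>\|v\|/9$, using computed norms.

- If so, then $\|Ax\|\le30\tau\|x\|\le\frac12\varepsilon a\|x\|$. Scale $x$ by a power of two large enough that $\|b\|\le\frac12\varepsilon a\|x\|$, and return it.
- If not, then $\|x\|\le\|v\|/8$. Set $v=x$ and repeat.

Start from a vector of independent random signs, and restart after $\lceil\log_2(4\sqrt n)\rceil$ failures.

Let $q$ be a unit right singular vector for $\sigma$. The initial $\langle q,v\rangle$ has second moment 1 and fourth moment at most 3. By the Paley–Zygmund inequality, with probability at least $3/16$,
$$|\langle q,v\rangle|/\|v\|\ge1/(2\sqrt n).$$
Whenever this inequality holds, (11) and $\sigma\le\tau$ give $|\langle q,x\rangle|\ge|\langle q,v\rangle|/4$. Each failure therefore at least doubles the ratio on the left. The ratio cannot exceed 1, so the run succeeds before it restarts.

The expected additional number of smoother calls is $O\big((L+1/\tau)\log(2n)\log(n/\varepsilon)\big)$. Since $\sigma\le\varepsilon a$ in this case, the cost bound follows. ∎

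## 8. The unmodified methods

### Plain Kaczmarz is unstable

The upper bound of order $\tilde\kappa^2u$ in [1] is attained by actual rounding.

**Proposition 9.** Use binary round-to-nearest arithmetic with $u\le2^{-11}$. Let $t\le2^{-6}$ be a power of two, and take
$$A=\begin{pmatrix}1&0\\1&t\end{pmatrix},\qquad b=\begin{pmatrix}0\\t\end{pmatrix},\qquad x_*=\begin{pmatrix}0\\1\end{pmatrix}.$$
Run Kaczmarz from zero, computing $\rho=(b_i-a_i^Tx)/\|a_i\|^2$ and then $x\leftarrow x+\rho a_i$, where $a_i^T$ is row $i$. For every sequence of rows, every iterate satisfies
$$\|x-x_*\|\ge\min\{\tilde\kappa^2u/33,\ 1/4\}.$$

*Proof.* Put $w=x_1/t$, $e=1-x_2$ and $e_0=\min\{u/(8t^2),1/4\}$, so that $e_0\ge512u$. We show that the conditions
$$e\ge e_0,\qquad0\le w\le2e$$
are invariant. They hold initially. Row 1 sets $w=0$ and leaves $e$ unchanged.

For row 2, the inner product has error at most $tu(1+e)\le te/256$. The subtraction and the division by the computed $1+t^2$ contribute a relative change of at most $t^2+4u\le1/256$. Hence $\rho=t(e-w+\xi)$ with $|\xi|\le e/8$.

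The new $w$ therefore lies in $[0,5e/4]$, and the increment to $x_2$ has magnitude below $2t^2e$. Under rounding to nearest, $x_2$ moves by at most twice its increment. So the new $e$ is at least $3e/4$, which preserves $w\le2e$. It also preserves $e\ge e_0$ if $e\ge2e_0$ before the step.

If instead $e<2e_0$, then $x_2\in(\frac12,1)$, where floating-point numbers have spacing $u$. The increment is below $4t^2e_0\le u/2$, so $x_2$ does not change.

Finally, $\det A=t$ gives $\tilde\kappa\le(2+t^2)/t$, and so $u/(8t^2)\ge\tilde\kappa^2u/33$. ∎

### Acceleration improves stability

The paper [1] states that its accelerated method, ARK, is not forward stable. In the regime of its theorems, and under its definition (which allows polynomial factors in $n$), the opposite holds. There is no conflict with its experiments, which have $\tilde\kappa^2u\gtrsim1$.

In this subsection we use the notation of [1]. Let $A$ be invertible and $x_*=A^{-1}b$. Put $f_i=\|a_i\|^2+\lambda$, $f=\sum_if_i$, and
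$$\mu=\frac{\sigma^2}f,\quad\nu=\frac f{\min_if_i},\quad\gamma=\frac1{\sqrt{\mu\nu}},\quad\beta=1-\sqrt{\mu/\nu},\quad\alpha=\frac1{1+\gamma\nu}.$$
Starting from $y=v=0$, ARK samples $i$ with probability $f_i/f$ and computes
$$x=\alpha v+(1-\alpha)y,\qquad t=(a_i^Tx-b_i)/f_i,$$
$$y^+=x-ta_i,\qquad v^+=\beta v+(1-\beta)x-\gamma ta_i.$$
As in [1], assume either that $\lambda=\|A\|_F^2/n$, or that $\lambda=0$ and the squared row norms are within a factor 4 of each other. The parameters are stored with relative error $O(u)$.

**Proposition 10.** If $n\tilde\kappa^2u\ll1$, the computed iterates satisfy
$$\mathbb E\|x_k-x_*\|\lesssim\big(e^{-k/(16\sqrt n\tilde\kappa)}+n^{3/2}\tilde\kappa u\big)\|x_*\|.$$

*Proof.* Measure pairs $(y,v)$ in the norm $(\|y\|^2+\sigma^2\|A^{-T}v\|^2)^{1/2}$, which is at most the Euclidean norm. Let $R$ be the norm of $(y-x_*,v-x_*)$. An exact step contracts $R^2$ in expectation by the factor $1-1/(4\sqrt n\tilde\kappa)$; see [4, Lemma 2.3] and [1, §4.1].

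We have $\|v-x_*\|\le\tilde\kappa R$ and $\alpha\le\sqrt\mu\le1/\tilde\kappa$. Thus $\|x-x_*\|\le2R$, and $x$ is computed with error $O(u)(\|x_*\|+R)$. The multiplier $t$ has error
$$|\Delta t|\lesssim nu(\|x_*\|+R)/\sqrt{f_i}.$$
In $v^+$ this error is multiplied by the large number $\gamma$, but it points along $a_i$. Since $\|A^{-T}a_i\|=1$ and $\sigma\gamma=\min_j\sqrt{f_j}$, its effect in our norm is only $O(nu)(\|x_*\|+R)$. The same bound holds for its effect on $y^+$.

Because $\gamma\lesssim\tilde\kappa$, $|t|\|a_i\|\le2R$ and $n\tilde\kappa u\ll1$, the remaining rounding errors have Euclidean norm $O(u)(\|x_*\|+\tilde\kappa R)$. Put $r_k=(\mathbb ER_k^2)^{1/2}$. Minkowski's inequality gives
$$r_{k+1}\le\Big(1-\frac1{8\sqrt n\tilde\kappa}+O\big((n+\tilde\kappa)u\big)\Big)r_k+O(nu)\|x_*\|.$$
As $\tilde\kappa\ge\sqrt n$, the hypothesis bounds the coefficient of $r_k$ by $1-1/(16\sqrt n\tilde\kappa)$. Summing the recurrence from $r_0\le\sqrt2\|x_*\|$ proves the claim. ∎
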